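\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\def\calo{\mathcal{O}}
\def\calf{\mathcal{F}}
\def\cale{\mathcal{E}}
\def\calm{\mathcal{M}}
\def\calx{\mathcal{X}}
\def\rr{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\pas{\mathbb{P}\mbox{-a.s.}}
\def\vp{\varepsilon}
\def\vf{\varphi}
\def\one{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\bigskip}

\title{\bf Stochastic self-organized criticality:\\ the limit mass and the limit of the\\ noncritical region}
\author{Claude}
\date{Autonomous unpublished manuscript}

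\begin{document}
\maketitle

\begin{abstract}\noindent
Let $X$ solve $dX-\Delta\sign X\,dt\ni X\,dW$ in a bounded domain $\calo\subset\rr^d$, $d\ge1$. The noise may be degenerate and have infinitely many modes. The initial state $x$ is the sum of an element of $H^{-1}(\calo)$ and a finite signed measure. We prove that the support of $X(t)$ converges almost surely to a set which does not depend on the noise, namely the set of points near which the potential $(-\Delta)^{-1}x$ is unbounded. In particular, the critical state is reached in finite time if and only if $(-\Delta)^{-1}x\in L^\infty(\calo)$. The total mass of $X(t)$ converges to a deterministic limit $\ell$, the mass which the polar part of $x$ puts on the zero set of the noise. Thus $\ell=0$ for all $x\in L^1(\calo)+H^{-1}(\calo)$. For $x\in L^r(\calo)$, $1<r<d/2$, the volume of the noncritical region is $o(t^{-rd/(d-2r)})$, and this exponent is optimal.\smallskip\\
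{\bf Key words and phrases:} porous media equation, multiplicative noise, self-organized criticality, Green potential, capacity.\smallskip\\
{\bf 2020 Mathematics Subject Classification:} 60H15; 76S05; 35K67.
\end{abstract}

\section{Introduction}

A system shows self-organized criticality if its own dynamics drives it to a critical state, without the tuning of any parameter. The basic example is the sand-pile of Bak, Tang and Wiesenfeld \cite{BTW}, for which a description by a singular diffusion was proposed in \cite{BJ}. If $X(t,\xi)$ denotes the deviation from the critical state, the domain $\calo$ splits at time $t$ into\medskip

\begin{tabular}{rl}
the {\it critical region}&$\calo^t_0=\{\xi\in\calo;\ X(t,\xi)=0\}$,\\[1mm]
the {\it noncritical region}&$\calo\setminus\calo^t_0$.
\end{tabular}\medskip

\noindent With a multiplicative Gaussian perturbation, the equation for $X$ is
\begin{equation}\label{e1.1}
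dX-\Delta\sign X\,dt\ni X\,dW\ \mbox{ in }(0,\infty)\times\calo,\qquad X(0)=x.
\end{equation}
The question is whether, where and how fast the critical region takes over.

For $d\le3$, existence and uniqueness for \eqref{e1.1} go back to \cite{BDR}; for a theory in $H^{-1}(\calo)$, see \cite{GR}. Barbu and R\"ockner \cite{BR} proved, for $d\le3$ and $0\le x\in L^4(\calo)$, that
\begin{equation}\label{e1.2}
\lim_{t\to\infty}\int_\calo X(t)\,d\xi=\ell<\infty,\qquad
\int_0^\infty m(\calo\setminus\calo^t_0)\,dt<\infty,\quad\pas,
\end{equation}
and suggested that $\ell=0$. Gess \cite{G} then proved almost sure extinction in finite time in every dimension. He assumes finitely many $C^2$ modes, a condition on the set where the noise is small, and $x\in L^r(\calo)$ with $r$ large enough. Extinction results for more coercive equations, among them the Zhang model, are given in \cite{RW}, \cite{HLL}.

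These works give sufficient conditions on the size of $x$. Here we determine the asymptotic behavior for every initial state which is the sum of an element of $H^{-1}(\calo)$ and a finite signed measure, including the states which never become critical. Theorem \ref{t1} computes $\ell$, which need not vanish for such states, and replaces the second assertion in \eqref{e1.2} by an optimal rate. Theorem \ref{t2} identifies the limit of the support of $X(t)$. It shows, in particular, that
\begin{equation}\label{e1.3}
\PP(X(t)=0\mbox{ for all large }t)=
\begin{cases}1&\mbox{if }(-\Delta)^{-1}x\in L^\infty(\calo),\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
This criterion involves the potential of $x$, and not that of $|x|$. A state may become critical although neither its positive nor its negative part does (Remark \ref{r2}), so \eqref{e1.3} does not follow by comparison with nonnegative solutions. The main step is Lemma \ref{l5.2}: wherever the potential of $x$ is bounded, the potential of $|X(t)|$ becomes bounded after a finite time.

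Several ingredients have precedents. The exponential rescaling is that of \cite{BDR}, \cite{BR}, and a pointwise bound for the rescaled solution appears in \cite{G}. Without noise, extinction was first proved in \cite{DD}. The analysis of the deterministic flow by time discretization and obstacle problems is found in \cite{BF}, \cite{BCNO}. In that case, the necessity of the condition in \eqref{e1.3} is an instance of the lower bound for extinction times by a dual norm; see \cite{BBCN}. That point masses do not spread under very fast diffusion was discovered in \cite{BrF}, and our treatment of polar measures is modelled on \cite{BMP}. Lemma \ref{l4.1} uses hypercontractivity as in the checkerboard estimate of \cite{GRS}.

\bigskip\noindent{\bf Notation.} Throughout, $\calo\subset\rr^d$, $d\ge1$, is a bounded smooth domain, $m$ is Lebesgue measure and $|\cdot|_r$ is the norm of $L^r=L^r(\calo)$. We set $A=-\Delta$, $D(A)=H^2\cap H^1_0$, $G=A^{-1}$ and $P_\vp=e^{-\vp A}$. The kernel of $G$ satisfies
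\begin{equation}\label{green}
0<G(\xi,y)\le C|\xi-y|^{1-d}.
\end{equation}
The space $H=H^{-1}(\calo)$ has the norm $|y|_{-1}=|\nabla Gy|_2$, and $\langle\cdot,\cdot\rangle$ is the duality extending the scalar product of $L^2$. By $\calm$ we denote the finite signed measures on $\calo$. For $y\in\calm$, $|y|$ is the variation measure and $|y|_1=|y|(\calo)$. Capacity means $H^1_0$-capacity. The support of a distribution on $\calo$ is taken closed in $\overline\calo$. Finally, $\sgn$ is the single-valued sign, with $\sgn0=0$, and $\{\beta_k\}$ are independent Brownian motions on a stochastic basis $\{\Omega,\calf,\calf_t,\PP\}$.

\section{Hypotheses and the main results}

We study the problem
\begin{equation}\label{e2.1}
\begin{array}{l}
dX-\Delta\psi(X)\,dt\ni X\,dW\ \mbox{ in }(0,\infty)\times\calo,\\[1mm]
\psi(X)\ni0\ \mbox{ on }(0,\infty)\times\partial\calo,\qquad X(0)=x,
\end{array}
\end{equation}
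under the following hypotheses.
\begin{itemize}
\item[(H1)] $\psi=\sign$, that is, $\psi(r)=\sgn r$ for $r\ne0$ and $\psi(0)=[-1,1]$.
\item[(H2)] $W=\sum_{k\ge1}f_k\beta_k$ and $\sum_{k\ge1}\|f_k\|^2<\infty$, where $\|\cdot\|$ is the norm of $W^{2,p}(\calo)$ for some $p\in[2,\infty)$ with $p>d/2$.
\end{itemize}
In \cite{BR} one has $d\le3$ and $f_k=\mu_ke_k$, where $Ae_k=\lambda_ke_k$, $|e_k|_2=1$ and $\sum\mu_k^2\lambda_k^2<\infty$. This is a case of (H2), with $p=2$. So is any finite family in $C^2(\overline\calo)$. We set
$$q=\sum_{k\ge1}f_k^2,\qquad\cale(t)=\exp\Big(W(t)-\frac t2\,q\Big).$$
For each $\xi$, the process $\cale(\cdot,\xi)$ is a positive martingale of mean one.

\begin{definition}\label{d1}{\rm Let $x\in L^2$. An adapted process $X$ is a solution to \eqref{e2.1} if, for each $T>0$, it belongs to $L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times(0,T)\times\calo)$ and there is a progressively measurable $\eta\in L^2(\Omega\times(0,T);H^1_0)$ such that $\eta\in\psi(X)$ a.e. and
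\begin{equation}\label{e2.2}
X(t)=x+\int_0^t\Delta\eta\,ds+\sum_{k\ge1}\int_0^tf_kX\,d\beta_k\ \mbox{ in }H,\quad t\in[0,T].
\end{equation}}
\end{definition}

In the setting of \cite{BR}, such a process is also a solution in the sense used there. For rougher data we introduce
$$\calx=H+\calm,\qquad\calx_0=L^1+H,\qquad\|x\|_0=\inf\{|a|_1+|c|_{-1};\ x=a+c\}.$$
Every finite measure is the sum of a measure vanishing on sets of zero capacity and a measure carried by such a set \cite{FST}. A finite measure is of the first kind if and only if it belongs to $\calx_0$ \cite{BGO}. Hence each $x\in\calx$ has a unique decomposition
$$x=x_{\rm d}+x_{\rm p},$$
where $x_{\rm d}\in\calx_0$ and $x_{\rm p}\in\calm$ is carried by a set of zero capacity. We call $x_{\rm p}$ the {\it polar part} of $x$.

\begin{proposition}\label{p1} Assume {\rm(H1)} and {\rm(H2)}. For $x\in L^2$, equation \eqref{e2.1} has a unique solution $X^x$. The map $x\mapsto X^x$ extends continuously to $\calx_0$, with values in the continuous $\calx_0$-valued processes, endowed with locally uniform convergence in probability. For $x\in\calx$, the process
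\begin{equation}\label{e2.3}
X(t)=X^{x_{\rm d}}(t)+\cale(t)x_{\rm p}
\end{equation}
satisfies $\langle X^{P_\vp x}(t),\vf\rangle\to\langle X(t),\vf\rangle$ in probability as $\vp\to0$, for all $t\ge0$ and $\vf\in C_c^\infty(\calo)$.
\end{proposition}

We therefore call \eqref{e2.3} the solution with initial state $x\in\calx$. Our first result concerns the two quantities in \eqref{e1.2}.

\begin{theorem}\label{t1} Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] Let $x\in\calx$. Then, $\pas$, $X(t)\in\calm$ for all $t>0$ and
\begin{equation}\label{e2.4}
\lim_{t\to\infty}|X(t)|_1=\ell=|x_{\rm p}|(\{q=0\}).
\end{equation}
In particular, $\ell=0$ for every $x\in L^1+H$.
\item[\rm(ii)] Let $x\in L^1$ and $\kappa>0$. Then
\begin{equation}\label{e2.5}
\E\int_0^\infty t^{\kappa-1}m(\calo\setminus\calo^t_0)\,dt\le C_\kappa\int_\calo(G|x|)^\kappa d\xi,
\end{equation}
where $C_\kappa$ depends on $\kappa$ only, and not on $d$, $\calo$ or the noise. If $x\in L^r$ with $1<r<d/2$, then
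\begin{equation}\label{e2.6}
m(\calo\setminus\calo^t_0)=o\big(t^{-rd/(d-2r)}\big)\ \mbox{ as }t\to\infty,\quad\pas
\end{equation}
\end{itemize}
\end{theorem}

The exponent in \eqref{e2.6} cannot be improved (Remark \ref{r1}). To locate the noncritical region, we associate with $x\in\calx$ the compact set
$$\Sigma(x)=\{\xi\in\overline\calo;\ Gx\notin L^\infty(\calo\cap B(\xi,r))\mbox{ for every }r>0\}.$$
It is empty exactly when $Gx\in L^\infty$.

\begin{theorem}\label{t2} Assume {\rm(H1)} and {\rm(H2)}, and let $x\in\calx$. Then, $\pas$,
\begin{itemize}
\item[\rm(i)] $\Sigma(x)\subset\supp X(t)$ for all $t\ge0$;
\item[\rm(ii)] every open set containing $\Sigma(x)$ contains $\supp X(t)$ for all large $t$.
\end{itemize}
Consequently, if $Gx\in L^\infty$, then $\pas$ $X(t)=0$ for all large $t$. If $Gx\notin L^\infty$, then $\pas$ $X(t)\neq0$ for all $t$, and
\begin{equation}\label{e2.7}
\limsup_{t\to\infty}\frac1t\log|X(t)|_1\le-\frac12\min_{\Sigma(x)}q.
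\end{equation}
\end{theorem}

The data considered in \cite{BR} have bounded potential, and so they fall under the first alternative. For $d\ge2$ a point mass is polar, and \eqref{e2.3} shows that it gives equality in \eqref{e2.7}.

Proposition \ref{p1} is proved in Section 3, and the two theorems in Sections 4 and 5.

\section{Proof of Proposition \ref{p1}}

The space $W^{2,p}$ is a Banach algebra, embedded in $W^{1,2p}$ and in $C^\alpha(\overline\calo)$ for some $\alpha\in(0,1)$. Since $2p>d$, multiplication by $g\in W^{2,p}$ has norm at most $C\|g\|$ on $H^1_0$, and hence on $H$. In particular,
\begin{equation}\label{e3.1}
\sum_k|f_ky|_{-1}^2\le C|y|_{-1}^2,\quad y\in H.
\end{equation}
As $W^{2,p}$ has type 2, $W$ is a continuous Wiener process in this space. Thus $\|W(t)\|=o(t)$, $\pas$, and, by Fernique's theorem and scaling,
\begin{equation}\label{e3.2}
\PP\Big(\sup_{s\le T}\|W(s)\|>a\sqrt T\Big)\le Ce^{-ca^2},\quad a,T>0.
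\end{equation}

\begin{lemma}\label{l3.1} For $x\in L^2$, equation \eqref{e2.1} has a unique solution. Set $Y=\cale^{-1}X$ and $u_{s,t}=\int_s^t\eta\,dr$. Then, $\pas$, for all $0\le s\le t$, we have $u_{s,t}\in D(A)$ and
\begin{gather}
Y(t)=x+\int_0^t\cale^{-1}\Delta\eta\,dr,\label{Ya}\\
Y(t)=|Y(t)|\sgn x,\qquad|Y(t)|\le|Y(s)|\le|x|,\label{Yb}\\
\eta(r)=\sgn x\ \mbox{ on }\{Y(t)\ne0\},\ \mbox{ for a.e. }r<t,\label{Yc}\\
Au_{s,t}=|Au_{s,t}|\sgn x,\qquad|Au_{s,t}|\le|Y(s)|\max_{r\in[s,t]}\cale(r).\label{Yd}
\end{gather}
\end{lemma}

\begin{proof} For two solutions, It\^o's formula in $H$, the monotonicity of $\psi$, \eqref{e3.1} and the Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{Hst}
\E\sup_{t\le T}|X(t)-X'(t)|_{-1}^2\le C_T|x-x'|_{-1}^2.
\end{equation}
This proves uniqueness. We construct the solution by splitting.

Let $0<h\le1$ and $g\in L^2$. Since $\psi^{-1}$ is maximal monotone and $0\in\psi^{-1}(0)$, there is a unique $\eta\in D(A)$, depending continuously on $g$, such that
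\begin{equation}\label{res}
z=g+h\Delta\eta,\qquad\eta\in\psi(z)
\end{equation}
(see \cite[Chapter 2]{B}). On $\{|\eta|<1\}$ we have $z=0$. On $\{|\eta|=1\}$ we have $\Delta\eta=0$ a.e., because $\eta\in H^2$. Hence $z=g\one_{\{|\eta|=1\}}$.

Let $t_n=nh$ and $Y_0=x$. Given $Y_n$, solve \eqref{res} with $g=\cale(t_n)Y_n$, call the solution $\eta_{n+1}$, and set $Y_{n+1}=\cale(t_n)^{-1}z$. Both are $\calf_{t_n}$-measurable, and
\begin{equation}\label{sch}
Y_{n+1}=Y_n\one_{\{|\eta_{n+1}|=1\}},\qquad hA\eta_{n+1}=\cale(t_n)(Y_n-Y_{n+1}).
\end{equation}
We multiply the second relation by $\eta_{n+1}$ and use $|Y_n-Y_{n+1}|=|Y_n|-|Y_{n+1}|$. This gives
\begin{equation}\label{en}
\sum_{t_n\le T}h|\nabla\eta_{n+1}|_2^2\le K_T:=|x|_1\max_{t\le T}|\cale(t)|_\infty,
\end{equation}
and $\E K_T<\infty$ by \eqref{e3.2}.

For $t\in[t_n,t_{n+1})$, set $Y_h(t)=Y_{n+1}$, $\eta_h(t)=\eta_{n+1}$ and $X_h(t)=\cale(t)Y_h(t)$. Then $\eta_h\in\psi(X_h)$. The process $X_h$ jumps by $h\Delta\eta_{n+1}$ at $t_n$ and satisfies $dX_h=X_hdW$ in between. Therefore
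$$\widehat X_h(t)=x+\int_0^t\Delta\eta_h\,ds+\int_0^tX_h\,dW$$
satisfies $X_h(t)-\widehat X_h(t)=(t_{n+1}-t)\Delta\eta_h(t)$, and so
\begin{equation}\label{err}
|X_h(t)-\widehat X_h(t)|_{-1}\le h|\nabla\eta_h(t)|_2\le(hK_T)^{1/2},\quad t\le T.
\end{equation}
We apply It\^o's formula to $|\widehat X_h-\widehat X_{h'}|_{-1}^2$. Since $\langle\eta_h-\eta_{h'},X_h-X_{h'}\rangle\ge0$, \eqref{e3.1} and \eqref{err} bound the drift by
$$C|\widehat X_h-\widehat X_{h'}|_{-1}^2+C(h+h')\big(|\nabla\eta_h|_2^2+|\nabla\eta_{h'}|_2^2\big).$$
Using \eqref{en}, we get, as for \eqref{Hst},
$$\E\sup_{t\le T}|\widehat X_h-\widehat X_{h'}|_{-1}^2\le C_T(h+h')\,\E K_T.$$
Thus $\widehat X_h$ and $X_h$ converge in $H$, uniformly on $[0,T]$ in mean square, to a continuous process $X$. The stochastic integrals converge in the same sense, and hence so does $\int_0^t\Delta\eta_hds$. By \eqref{en}, $\eta_h$ then converges weakly in $L^2(\Omega\times(0,T);H^1_0)$ to some $\eta$ with $|\eta|\le1$, and \eqref{e2.2} holds.

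Along a subsequence, the uniform convergences hold $\pas$ for all $T$. Fix such an $\omega$. By \eqref{en} and $|Y_h|\le|x|$, we have $\eta_h\to\eta$ weakly in $L^2(0,T;H^1_0)$ and $Y_h(t)\to Y(t)$ weakly in $L^2$ for every $t$. Since $\cale^{-1}$ is continuous in $W^{2,p}$, summation in \eqref{sch} gives \eqref{Ya} in the limit.

By \eqref{sch}, $Y_h$ satisfies \eqref{Yb}. Also, $\sum_{s<t_n\le t}hA\eta_{n+1}$ has the sign of $x$, and its modulus is at most $|Y_h(s)|\max_{[s,t]}\cale$. After multiplication by $\sgn x$ these are linear inequalities. They pass to weak limits and give \eqref{Yb} and \eqref{Yd}. In particular, $|X|\le\cale|x|$ has the required integrability.

Next, $\eta_h(r)Y_h(t)=|Y_h(t)|$ for $r\le t$. As $\int_0^t\eta_hdr\to u_{0,t}$ strongly in $L^2$, we obtain $\langle u_{0,t},Y(t)\rangle=t|Y(t)|_1$. Since $|\eta|\le1$, this is \eqref{Yc}. Finally, $Y$ is continuous in $H$ and monotone by \eqref{Yb}, and hence continuous in $L^2$. Letting $t\downarrow r$ through rationals in \eqref{Yc}, we find $\eta\in\psi(X)$ a.e.
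\end{proof}

For later use, we note that \eqref{Yc} implies
\begin{equation}\label{key}
(t-s)\one_{\{X(t)\ne0\}}\le|u_{s,t}|\le G|Au_{s,t}|\quad\mbox{a.e. in }\calo.
\end{equation}

\begin{lemma}\label{l3.2} Let $X,X'$ be the solutions with data $x,x'\in L^2$, and let $0\le\chi\in C^2(\overline\calo)$. Then, for $t,\delta>0$,
\begin{gather}
\E|\chi(X(t)-X'(t))|_1\le|\chi(x-x')|_1+2t|\Delta\chi|_1,\label{wL1}\\
\PP\Big(\sup_{s\ge0}|X(s)-X'(s)|_1>\delta\Big)\le\delta^{-1}|x-x'|_1,\label{mL1}\\
\E|X(t)|_1\le\|x\|_0+C(t\wedge1)^{-1}\|x\|_0^2.\label{reg}
\end{gather}
\end{lemma}

\begin{proof} Consider two solutions of \eqref{res} and set $v=\eta-\eta'$. Where $v\ne0$, monotonicity gives $|z-z'|=(z-z')\sgn v$. Where $v=0$, we have $\Delta v=0$ a.e. Hence $|z-z'|\le|g-g'|+h\Delta v\sgn v$. Kato's inequality $\int\chi\Delta v\sgn v\le\int|v|\Delta\chi$ now yields
$$|\chi(z-z')|_1\le|\chi(g-g')|_1+2h|\Delta\chi|_1.$$
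Between the times $t_n$, the process $|\chi(X_h-X_h')|_1$ is a martingale. This proves \eqref{wL1} for $X_h,X_h'$, with $t+h$ in place of $t$ on the right. For $\chi=1$ the process is a nonnegative supermartingale, which gives \eqref{mL1} for $X_h,X'_h$. Both estimates pass to the limit by weak lower semicontinuity and Fatou's lemma.

For $x\in L^2$, the infimum defining $\|x\|_0$ may be restricted to $a,c\in L^2$. Indeed, one can replace $c$ by $P_\vp c$ and $a$ by $P_\vp a+x-P_\vp x$, and let $\vp\to0$. It\^o's formula and \eqref{Hst} give $\E\int_0^1|X^c(t)|_1dt\le C|c|_{-1}^2$. By \eqref{Yb} and the martingale property of $\cale$, the function $\E|X^c(t)|_1$ is nonincreasing. It is therefore at most $C|c|_{-1}^2/(t\wedge1)$. Since $\E|X(t)-X^c(t)|_1\le|a|_1$, \eqref{reg} follows.
\end{proof}

By \eqref{Hst}, \eqref{mL1} and the decomposition just used, $x\mapsto X^x$ is uniformly continuous for the norm $\|\cdot\|_0$. As $L^2$ is dense in $\calx_0$, the map extends as claimed. For data in $L^2$, uniqueness and \eqref{Hst} imply the Markov property in the usual way. This property passes to $\calx_0$, because $\E\|X^x(t)-X^{x'}(t)\|_0\le C_t\|x-x'\|_0$ by \eqref{Hst} and \eqref{wL1}.

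Now let $x\in\calx$. Since $P_\vp x_{\rm d}\to x_{\rm d}$ in $\calx_0$ and $\cale(t)P_\vp x_{\rm p}\to\cale(t)x_{\rm p}$ as distributions, it remains to show that $\langle Z_\vp,\vf\rangle\to0$ in probability, where
$$Z_\vp=X^{P_\vp x}(t)-X^{P_\vp x_{\rm d}}(t)-\cale(t)P_\vp x_{\rm p}.$$
Let $0<\delta<1$, and choose a compact set $K$ of zero capacity with $|x_{\rm p}|(\calo\setminus K)\le\delta$. By \cite[Appendix E]{BMP}, there is $\zeta\in C_c^\infty(\calo)$ with $0\le\zeta\le1$, $\zeta=1$ on $K$ and $|\Delta\zeta|_1\le\delta$. By \eqref{wL1} with $\chi=1-\zeta$,
$$\limsup_{\vp\to0}\E|(1-\zeta)Z_\vp|_1\le2\delta+2t\delta.$$
Moreover, $|\nabla\zeta|_2^2\le\delta$, so that $|\Delta(\zeta g)|_1\le C\sqrt\delta\,\|g\|$ for $g\in W^{2,p}$. We apply \eqref{Ya} to both solutions and use $|\eta|\le1$, to get
$$|\langle Z_\vp,\zeta\vf\rangle|\le2\int_0^t\big|\Delta\big(\zeta\vf\,\cale(t)\cale(s)^{-1}\big)\big|_1ds\le C(\omega,t,\vf)\sqrt\delta$$
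for all $\vp$. Since $\delta$ is arbitrary, Proposition \ref{p1} is proved.

\section{Proof of Theorem \ref{t1}}

Set $\rho=2^{-1/2}$ and $\theta=(1-\rho)/(1+\rho)$.

\begin{lemma}\label{l4.1} Let $\nu\in\calm$ be nonnegative and $M(t)=\int\cale(t)\,d\nu$. Then
\begin{gather}
\E\prod_{j=i}^{i+n-1}M(2^j)^\theta\le\nu(\calo)^{n\theta},\quad i\in\mathbb Z,\ n\ge1,\label{hyp}\\
\lim_{t\to\infty}\int_{\{q>0\}}\cale(t)\,d\nu=0,\quad\pas\label{mlim}
\end{gather}
\end{lemma}

\begin{proof} The variables $Z_j=(2^{-j/2}\beta_k(2^j))_{k\ge1}$ form a stationary Markov chain. Its invariant law is the standard Gaussian measure $\gamma$ on $\rr^{\mathbb N}$, and its transition operator is
$$Qg(z)=\int g\big(\rho z+\sqrt{1-\rho^2}\,z'\big)\,\gamma(dz').$$
By Nelson's theorem \cite{N}, $Q$ is a contraction from $L^a(\gamma)$ to $L^b(\gamma)$ whenever $1<a\le b$ and $\rho^2\le(a-1)/(b-1)$. We take $a=1+\rho$ and $b=1+1/\rho$, so that $1/a-1/b=\theta$.

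We can write $M(2^j)=g_j(Z_j)$, where $g_j\ge0$ and $\int g_jd\gamma=\nu(\calo)$. By H\"older's inequality, multiplication by $g_j^\theta$ maps $L^b(\gamma)$ to $L^a(\gamma)$ with norm at most $\nu(\calo)^\theta$. The left-hand side of \eqref{hyp} equals
$$\int g_i^\theta\,Q\big(g_{i+1}^\theta\,Q(\cdots Qg_{i+n-1}^\theta)\big)\,d\gamma,$$
and \eqref{hyp} follows.

Since $\|W(t)\|=o(t)$, we have $\cale(t)\to0$ uniformly on $\{q\ge\delta\}$, for each $\delta>0$. The integral over $\{0<q<\delta\}$ is a nonnegative martingale, whose limit has mean at most $\nu(\{0<q<\delta\})$. Letting $\delta\to0$, we obtain \eqref{mlim}.
\end{proof}

\begin{lemma}\label{l4.2} Let $x\in L^1$, $t>0$ and $n\ge1$. For a.e. $\xi$ with $2^{n+1}G|x|(\xi)\le t$,
\begin{equation}\label{pt}
\PP(X(t,\xi)\ne0)\le2^{-n(n-1)/16}.
\end{equation}
Consequently, for every $\kappa>0$ and a.e. $\xi\in\calo$,
\begin{equation}\label{pt2}
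\PP(X(t,\xi)\ne0)\le C_\kappa\min\{1,\ t^{-1}G|x|(\xi)\}^\kappa.
\end{equation}
\end{lemma}

\begin{proof} First let $0\ne x\in L^2$. By \eqref{e2.2},
$$Au_{s,t}=X(s)-X(t)+\int_s^tX\,dW,$$
and the last term is a square integrable martingale in $L^2$. We multiply by $\sgn x$ and use \eqref{Yb}, \eqref{Yd}, to get $\E[\,|Au_{s,t}|\mid\calf_s]\le|X(s)|\le\cale(s)|x|$. By \eqref{key}, it follows that, for a.e. $\xi$,
\begin{equation}\label{cond}
(t-s)\,\PP(X(t,\xi)\ne0\mid\calf_s)\le G(\cale(s)|x|)(\xi).
\end{equation}
Fix $\xi$ outside a null set. The right-hand side is $M(s)$ for the measure $\nu(dy)=G(\xi,y)|x(y)|dy$, whose mass is $R=G|x|(\xi)\in(0,\infty)$.

Let $F_j=\{X(2^j,\xi)\ne0\}$ and $p_j=2^{-j}M(2^j)$. The events $F_j$ decrease by \eqref{Yb}, and $\PP(F_{j+1}\mid\calf_{2^j})\le p_j$ by \eqref{cond}. Choose $i\in\mathbb Z$ with $2^{i-1}<R\le2^i$, and set $\Pi=p_i\cdots p_{i+n-1}$. Successive conditioning and \eqref{hyp} give, respectively,
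$$\E[\one_{F_{i+n}}\Pi^{-1}]\le1,\qquad\E\,\Pi^\theta\le2^{-\theta n(n-1)/2}.$$
By H\"older's inequality,
$$\PP(F_{i+n})\le\big(\E[\one_{F_{i+n}}\Pi^{-1}]\big)^{\frac\theta{1+\theta}}\big(\E\,\Pi^\theta\big)^{\frac1{1+\theta}}\le2^{-n(n-1)/16},$$
because $\theta/(1+\theta)=(1-\rho)/2>1/8$. If $t\ge2^{n+1}R$, then $t\ge2^{i+n}$, and \eqref{pt} follows.

For $x\in L^1$, let $x_j=x\one_{\{|x|\le j\}}$. Then $G|x_j|\le G|x|$, and $X^{x_j}(t)\to X(t)$ in $L^1(\Omega\times\calo)$ by \eqref{wL1}. Fatou's lemma along an a.e. convergent subsequence gives \eqref{pt}.
\end{proof}

\noindent{\bf Proof of (ii).} By \eqref{pt} and Fubini's theorem, \eqref{e2.5} holds with
$$C_\kappa=\frac1\kappa\sum_{n\ge0}2^{(n+2)\kappa-n(n-1)/16}.$$
If $x\in L^r$ with $1<r<d/2$, then $G|x|\in W^{2,r}\subset L^\kappa$ for $\kappa=rd/(d-2r)$. By \eqref{mL1}, property \eqref{Yb} persists for $x\in L^1$, so that $m(\calo\setminus\calo_0^t)$ is nonincreasing. Hence $t^\kappa m(\calo\setminus\calo^t_0)$ is bounded by a constant times $\int_{t/2}^ts^{\kappa-1}m(\calo\setminus\calo_0^s)ds$, which tends to zero $\pas$

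\bigskip\noindent{\bf Proof of (i).} Let $x\in\calx_0$, and set $Y_\vp=\cale^{-1}X^{P_\vp x}$. Along a sequence $\vp\to0$ we have, $\pas$, $Y_\vp\to Y=\cale^{-1}X$ in $\calx_0$, locally uniformly in time. The total variation is lower semicontinuous for this convergence. Thus, by \eqref{Yb},
\begin{equation}\label{tv}
\sup_{s\ge t}|Y(s)|_1\le\liminf_{\vp\to0}|Y_\vp(t)|_1.
\end{equation}
For $t>0$, the right-hand side is finite $\pas$, by \eqref{reg} and Fatou's lemma. Hence $X(t)\in\calx_0\cap\calm$ for all $t>0$, $\pas$

We claim that $|X(t)|_1\to0$. By the Markov property at time $1$, we may assume that $x\in\calx_0\cap\calm$. Since $|Y_\vp(t)|\le P_\vp|x|$, we have $|Y(t)|\le|x|$ as measures. Let $v_t=\min\{1,t^{-1}G|x|\}$. From $G=\int_0^\infty P_s\,ds$ we see that $GP_\vp|x|=P_\vp G|x|\le G|x|$ everywhere, and therefore $P_\vp v_t\le v_t$. By \eqref{pt2} with $\kappa=1$,
$$\E|Y_\vp(t)|_1\le C\int_\calo v_t\,P_\vp|x|\,d\xi\le C\int_\calo v_t\,d|x|.$$
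The potential $G|x|$ is finite outside a set of zero capacity, and this set is $|x|$-null because $x\in\calx_0$. So the last integral tends to zero as $t\to\infty$, and \eqref{tv} gives $|Y(t)|_1\to0$, $\pas$ As $\cale=1$ on $\{q=0\}$, we obtain from \eqref{mlim} that
$$|X(t)|_1\le|Y(t)|_1+\int_{\{q>0\}}\cale(t)\,d|x|\to0,\quad\pas$$

Finally, let $x\in\calx$. By what precedes, the first term in \eqref{e2.3} tends to zero in total variation. By \eqref{mlim}, the total variation of the second tends to $|x_{\rm p}|(\{q=0\})$. This completes the proof of Theorem \ref{t1}.

\section{Proof of Theorem \ref{t2}}

Fix $p_0$ with $\max\{1,d/2\}<p_0<p$. We shall use the elliptic estimate (see \cite[Theorem 8.16]{GT}; it is elementary for $d=1$)
\begin{equation}\label{ell}
|G(g+\dv F)|_\infty\le C(|g|_{p_0}+|F|_{2p_0}),
\end{equation}
and its consequence by duality,
\begin{equation}\label{dual}
|G\vartheta|_1+|\nabla G\vartheta|_1\le C|\vartheta|_1.
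\end{equation}
Set $b=\cale^{-1}$ and let $x\in L^2$. Since $b\Delta\eta=\Delta(b\eta)+\eta\Delta b-2\dv(\eta\nabla b)$, equation \eqref{Ya} can be written as
\begin{equation}\label{dec}
Y(t)-x=\Delta U(t)+g(t)+\dv F(t),
\end{equation}
$$U(t)=\int_0^tb\eta\,ds,\qquad g(t)=\int_0^t\eta\Delta b\,ds,\qquad F(t)=-2\int_0^t\eta\nabla b\,ds.$$
Here $U(t)\in H^1_0$. Because $|\eta|\le1$, we have the following bound, which does not involve $x$:
\begin{equation}\label{UgF}
|U(t)|_\infty+|g(t)|_p+|F(t)|_{2p}\le C\int_0^t\|b(s)\|\,ds.
\end{equation}

\bigskip\noindent{\bf Proof of (i).} By \eqref{ell}, \eqref{dec} and \eqref{UgF}, $\pas$,
$$|G(Y(t)-x)|_\infty\le C\int_0^t\|b(s)\|\,ds,\quad t\ge0.$$
This extends to $x\in\calx_0$ by approximation. It extends to $x\in\calx$ as well, since $x_{\rm p}$ cancels in $Y(t)-x$. Hence $\Sigma(Y(t))=\Sigma(x)$ for all $t$.

It remains to note that $\Sigma(y)\subset\supp y$ for $y\in\calx$. Indeed, let $\xi_0\notin\supp y$. Using a cut-off function, we write $y=y_1+y_2$, where $y_1\in H$ and $y_2\in\calm$ both vanish near $\xi_0$. Then $Gy_1\in H_0^1$ is harmonic near $\xi_0$, and so it is bounded there by interior or boundary regularity. By \eqref{green}, $Gy_2$ is bounded near $\xi_0$ too. As $\supp Y(t)=\supp X(t)$, assertion (i) follows.

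\bigskip For (ii) we need three lemmas. The first concerns only the noise.

\begin{lemma}\label{l5.1} For large $t$, set $s_1=t^{2/3}$, $s_2=t$ and $\sigma=t^{-2/\alpha}$. There are events $\Omega_t$, with $\PP(\Omega_t)\to1$ as $t\to\infty$, on which, for all $\xi,y\in\overline\calo$ and $s\in\{s_1,s_2\}$,
\begin{gather}
\max_{r\in[s,s+\sqrt t]}\cale(r,y)\le e^3(1+\cale(s,y)),\label{na}\\
\min\{\cale(s_1,\xi),\cale(s_2,\xi)\}\le e^3,\label{nb}\\
\cale(s,y)\le2\cale(s,\xi)\ \mbox{ if }|y-\xi|\le\sigma,\qquad|\cale(s)|_\infty\le2t\sigma^{-d}.\label{nc}
\end{gather}
In particular, $\int_0^{2t}b(r,\xi)\,dr\ge e^{-7}\sqrt t$ on $\Omega_t$, for all $\xi\in\overline\calo$.
\end{lemma}

\begin{proof} Let $\lambda=\log t$. Take a $\sigma$-net of $\overline\calo$ with at most $C\sigma^{-d}$ points, and the time grid $t^{-1}\mathbb Z\cap[0,2t]$. Let $\Omega_t$ be the event on which the following hold:
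\begin{itemize}
\item $\sup_{r\le2t}\|W(r)\|\le t$, and $W$ oscillates by at most $1/4$ in the norm $|\cdot|_\infty$ on each interval $[j/t,(j+1)/t]$, $0\le j\le2t^2$;
\item $|W(r,\xi)-W(r',\xi)|\le\lambda(q(\xi)|r-r'|)^{1/2}$ for all net points $\xi$ and grid times $r,r'$;
\item $\cale(s_i,\xi)\le t\sigma^{-d}$ for all net points $\xi$ and $i=1,2$.
\end{itemize}
By \eqref{e3.2}, the Gaussian tail bound and Markov's inequality, respectively, these conditions fail with probability at most $Ct^2e^{-ct}$, $t^Ce^{-\lambda^2/2}$ and $C/t$.

On $\Omega_t$ we have $\|\log\cale(s)\|\le Ct$, and $t\sigma^\alpha=1/t$. This gives \eqref{nc}. By (H2), $\sqrt q\in C^\alpha(\overline\calo)$. Replacing $\xi$ by a nearest net point, and rounding $r,r'$ towards each other to grid times, we get, for large $t$,
$$|W(r,\xi)-W(r',\xi)|\le1+\lambda(q(\xi)|r-r'|)^{1/2},\quad\xi\in\overline\calo,\ r,r'\in[0,2t].$$
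For $s\in\{s_1,s_2\}$ and each $\xi$, there are now two cases. If $q(\xi)s\ge16\lambda^2$, then
$$\log\cale(r,\xi)\le1-\tfrac14q(\xi)r\le0\quad\mbox{for }r\in[s,2t].$$
If $q(\xi)s<16\lambda^2$, then
$$|\log\cale(r,\xi)-\log\cale(r',\xi)|\le3\quad\mbox{for }|r-r'|\le s/(16\lambda^4).$$
Since $\sqrt t\le s_1/(16\lambda^4)$, we obtain \eqref{na}. Since $s_1\le s_2/(16\lambda^4)$ and $\cale(0)=1$, the two cases for $s=s_2$ give \eqref{nb}. The last assertion follows from \eqref{na} and \eqref{nb}.
\end{proof}

From now on, $\xi_0\in\overline\calo$ and $r_0>0$ are fixed, and $B_j=\calo\cap B(\xi_0,jr_0)$. The next lemma turns a bound on $Gx$ into a bound on the potential of $|Y|$.

\begin{lemma}\label{l5.2} Let $R,S,N>0$, and let $x\in L^2$ satisfy $|Gx|\le R$ a.e. in $B_4$. Then, $\pas$ on the event
\begin{equation}\label{ev}
\Big\{\min_{\xi\in\overline\calo}\int_0^Sb(s,\xi)\,ds\ge4R,\quad\int_0^S\|b(s)\|\,ds\le N\Big\},
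\end{equation}
we have $|G(\one_{B_3}|Y(S)|)|_\infty\le C(R,N,r_0)$, where the constant does not depend on $x$.
\end{lemma}

\begin{proof} Let $0<\delta<\min\{1,r_0/2\}$, $z\in B_3$ and $D=\calo\cap B(z,2\delta)$, so that $D\subset B_4$. Choose $T\le S$ such that $J=\int_0^Tb\,ds$ satisfies $J(z)=4R$. With $U,g,F$ evaluated at time $T$, set
$$w_0=G\big(g\one_D+\dv(F\one_D)\big),\qquad w=U-Gx-w_0\in H_0^1.$$
We have $\|J\|\le N$. By \eqref{ell}, \eqref{UgF} and H\"older's inequality, we also have $|w_0|_\infty\le CN\delta^{\frac d2(1/p_0-1/p)}$. We can thus fix $\delta=\delta(R,N,r_0)$ such that
$$3R\le J\le5R\ \mbox{ in }D,\qquad|w_0|_\infty\le R.$$
Now $|U|\le J$, and $U=J\sgn Y(T)$ on $\{Y(T)\ne0\}$ by \eqref{Yb} and \eqref{Yc}. Together with \eqref{dec}, this gives
\begin{equation}\label{w}
\Delta w=Y(T),\qquad|w|\le7R,\qquad wY(T)\ge R|Y(T)|\quad\mbox{in }D.
\end{equation}

Take $\phi\in C_c^\infty(B(z,2\delta))$ with $0\le\phi\le1$, $\phi=1$ on $B(z,\delta)$ and $|\nabla\phi|+|\Delta\phi|\le C\delta^{-2}$. Let $0\le\vartheta\in C_c^\infty(\calo)$, $v=G\vartheta$ and $\zeta=\phi v\ge0$. We test the equation in \eqref{w} with $\zeta w\in H^1_0(D)$ and get
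$$R\int_D\zeta|Y(T)|\,d\xi\le-\int_D\zeta|\nabla w|^2d\xi-\frac12\int_D\nabla(w^2)\cdot\nabla\zeta\,d\xi\le\frac12\int_Dw^2\Delta\zeta\,d\xi.$$
There is no boundary term, since $w^2\in W^{1,1}_0(\calo)$. Moreover,
$$\Delta\zeta=-\phi\vartheta+2\nabla\phi\cdot\nabla v+v\Delta\phi\le C\delta^{-2}(|\nabla v|+v).$$
By \eqref{w} and \eqref{dual}, it follows that
$$\langle\vartheta,G(\phi|Y(T)|)\rangle=\int_D\zeta|Y(T)|\,d\xi\le CR\delta^{-2}|\vartheta|_1.$$
As $|Y(S)|\le|Y(T)|$, we conclude that $|G(\phi|Y(S)|)|_\infty\le CR\delta^{-2}$. It remains to cover $B_3$ by finitely many balls $B(z,\delta)$ and to add these bounds.
\end{proof}

\begin{lemma}\label{l5.3} Let $\Lambda>0$. Then $\PP(X(2t)=0\mbox{ a.e. in }B_1)\to1$ as $t\to\infty$, uniformly over all $x\in L^2$ such that $|x|_1\le\Lambda$ and $G|x|\le\Lambda$ a.e. in $B_2$.
\end{lemma}

\begin{proof} We use the notation of Lemma \ref{l5.1}. By \eqref{Yb} and \eqref{pt2},
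$$\E|X(s)|_1\le\Lambda,\qquad\E\int_{B_2}|Y(s)|\,d\xi\le C_\kappa\Lambda^{\kappa+1}s^{-\kappa}.$$
We take $\kappa$ large and use Markov's inequality and the second bound in \eqref{nc}. With probability tending to one, uniformly in $x$, the event $\Omega_t$ occurs and
\begin{equation}\label{sm}
|X(s)|_1\le t^{1/4},\qquad\int_{B_2}|X(s)|\,d\xi\le\sigma^d,\qquad s\in\{s_1,s_2\}.
\end{equation}
Suppose that this is the case. For a.e. $\xi\in B_1$ with $X(2t,\xi)\ne0$, and for both values of $s$, \eqref{key}, \eqref{Yb}, \eqref{Yd} and \eqref{na} give
$$\sqrt t\le G\Big(|Y(s)|\max_{[s,s+\sqrt t]}\cale\Big)(\xi)\le e^3\big(\Lambda+G|X(s)|(\xi)\big).$$
By \eqref{nb}, we can choose $s$, depending on $\xi$, such that $\cale(s,\xi)\le e^3$. We split the integral $G|X(s)|(\xi)$ into the parts over $B(\xi,\sigma)$, over the rest of $B_2$, and over $\calo\setminus B_2$. On the first, $|X(s)|\le2e^3|x|$ by \eqref{nc}. For the other two we use \eqref{green} and \eqref{sm}. The result is
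$$G|X(s)|(\xi)\le2e^3\Lambda+C\sigma+Cr_0^{1-d}t^{1/4}.$$
For large $t$, the last two inequalities are incompatible. Hence $X(2t)=0$ a.e. in $B_1$.
\end{proof}

\noindent{\bf Proof of (ii).} Let $x\in\calx$ and $\xi_0\in\overline\calo\setminus\Sigma(x)$. Choose $r_0$ such that $Gx$ is bounded in $B_5$, and set $X_\vp=X^{P_\vp x}$. We have $Gx\in L^1$, and the kernel of $P_\vp$ is dominated by the Gaussian kernel. Therefore there is $R$, independent of $\vp$, such that
$$|GP_\vp x|=|P_\vp Gx|\le R\ \mbox{ in }B_4,\qquad\|P_\vp x\|_0\le R.$$

Let $\delta>0$. By Lemma \ref{l5.1}, we can choose $S\ge1$, and then $N$, such that the event \eqref{ev} has probability at least $1-\delta$. By \eqref{green}, we have in $B_2$
$$G|X_\vp(S)|\le|\cale(S)|_\infty\,G(\one_{B_3}|Y_\vp(S)|)+Cr_0^{1-d}|X_\vp(S)|_1,$$
where $Y_\vp=\cale^{-1}X_\vp$. By Lemma \ref{l5.2} and \eqref{reg}, there is thus $\Lambda$, independent of $\vp$, such that, with probability at least $1-2\delta$,
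$$|X_\vp(S)|_1\le\Lambda,\qquad G|X_\vp(S)|\le\Lambda\ \mbox{ in }B_2.$$
The Markov property at time $S$, Lemma \ref{l5.3} and \eqref{Yb} now give a time $T$, independent of $\vp$, such that
\begin{equation}\label{fin}
\PP(X_\vp(t)=0\mbox{ in }B_1\mbox{ for all }t\ge T)\ge1-3\delta.
\end{equation}

By Proposition \ref{p1}, there is a sequence $\vp\to0$ along which, $\pas$, $\langle X_\vp(t),\vf\rangle\to\langle X(t),\vf\rangle$ for all rational $t$ and all $\vf$ in a countable dense subset of $C_c^\infty(B_1)$. With probability at least $1-3\delta$, the event in \eqref{fin} occurs for infinitely many terms of this sequence. Since $\langle X(t),\vf\rangle$ is continuous in $t$, \eqref{fin} also holds for $X$. As $\delta$ is arbitrary, $\pas$, $X(t)=0$ in $B_1$ for all large $t$.

Countably many such balls $B(\xi_0,r_0)$ cover $\overline\calo\setminus\Sigma(x)$. If $V$ is open and contains $\Sigma(x)$, finitely many of them cover the compact set $\overline\calo\setminus V$. This proves (ii).

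The assertions on extinction follow from (i), and from (ii) with $V=\emptyset$. Finally, $\sup_{t\ge1}|Y(t)|_1<\infty$ by \eqref{tv} and \eqref{e2.3}. By (ii), for every open $V\supset\Sigma(x)\neq\emptyset$ and all large $t$,
$$|X(t)|_1\le C(\omega)\exp\Big(|W(t)|_\infty-\frac t2\inf_{V\cap\overline\calo}q\Big).$$
Since $|W(t)|_\infty=o(t)$ and $q$ is continuous, \eqref{e2.7} follows. The proof of Theorem \ref{t2} is complete.

\begin{remark}\label{r1}{\rm The exponent in \eqref{e2.6} is the best one valid under (H2). Take $W=0$, $0\in\calo$ and $x=|\xi|^{-a}$ with $2<a<d/r$, so that $x\in L^r$. By Lemma \ref{l3.1} and truncation of $x$, we have $0\le X(t)\le x$ and $X(t)=x+\Delta u$ with $|u|\le t$. Testing with a cut-off function of the annulus $\{\delta<|\xi|<2\delta\}$, we get
$$\delta^{-a}\,m(\calo\setminus\calo^t_0)\ge c\,\delta^{d-a}-Ct\,\delta^{d-2}.$$
The choice $\delta^{a-2}=c/(2Ct)$ gives $m(\calo\setminus\calo_0^t)\ge c't^{-d/(a-2)}$ for large $t$. As $a\uparrow d/r$, the exponent $d/(a-2)$ tends to $rd/(d-2r)$.}
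\end{remark}

\begin{remark}\label{r2}{\rm Let $d\ge3$, $0\in\calo$ and $x=-\Delta(\phi\sin\log|\xi|)$, where $\phi\in C_c^\infty(\calo)$ equals $1$ near the origin. Then $x\in L^1\cap H$ and $Gx$ is bounded. Near the origin,
$$x=|\xi|^{-2}\big(\sin\log|\xi|-(d-2)\cos\log|\xi|\big),$$
so that $\int x^\pm|\xi|^{2-d}d\xi=\infty$, and both $Gx^+$ and $Gx^-$ are unbounded. By Theorem \ref{t2}, for every noise satisfying (H2), the solution starting from $x$ becomes critical in finite time $\pas$, while those starting from $x^+$, $x^-$ and $|x|$ never do.}
\end{remark}

\end{document}
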